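\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bi}{\mathbf i}
\newcommand{\La}{\mathfrak a}
\newcommand{\Lg}{\mathfrak g}
\newcommand{\Lk}{\mathfrak k}
\newcommand{\Lm}{\mathfrak m}
\newcommand{\Lp}{\mathfrak p}
\newcommand{\fF}{\mathfrak F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tB}{\widetilde B}
\newcommand{\tW}{\widetilde W}
\newcommand{\tY}{\widetilde Y}
\newcommand{\ts}{\tilde\sigma}
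\newcommand{\nor}{\mathsf n}
\newcommand{\on}{\operatorname}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[A Short Computation of Nearby Cycle Sheaves]
{A Short Computation of Nearby Cycle Sheaves for Symmetric Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Grinberg, Vilonen and Xue on the
Fourier transform of the nearby cycle sheaves of a symmetric pair. The
proof has the generality of the original, and includes the intersection
cohomology property, which the original obtains from a separate paper.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we reprove the main theorem of Grinberg, Vilonen and Xue
\cite[Theorem 3.6]{GVX1}, on which the classification of character sheaves
for classical symmetric pairs \cite{VX} is based.

Let $\theta$ be an involution of a connected complex reductive group $G$,
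let $K=G^\theta$, and let $\Lp\subset\on{Lie}G$ be the $(-1)$-eigenspace.
A regular semisimple $K$-orbit $X\subset\Lp$ carries rank one equivariant
local systems $\cL_\chi$. As $c\to0$, the orbit $cX$ degenerates to the
nilpotent cone $\cN\subset\Lp$, and $\cL_\chi$ degenerates to a perverse
sheaf $P_\chi$. The theorem asserts that
\[
\fF P_\chi\cong\IC(\Lp^{rs},\cM_\chi),
\]
where $\fF$ is the Fourier transform, and the local system $\cM_\chi$ is
induced from a Hecke algebra with parameters $\pm1$.

The case $\chi=1$ goes back to Grinberg \cite{G1,G3}. For general $\chi$
we know of two proofs: that of \cite{GVX1}, and that of \cite{GVX2}, which
treats stable polar representations of connected groups with complex
coefficients. Both take the IC property from Grinberg's theorem on
asymptotic cones \cite{G2}. Both find the Hecke relations indirectly, by
constructing a monodromy action on the sheaf $P_\chi$, reducing it to rank
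one, and comparing it with the holonomy of $\fF P_\chi$. In the cuspidal
case of graded Lie algebras, again over $\bC$, an IC statement is also
obtained in \cite{LTVX}, from an adjunction formula whose proof uses the
theory of Lusztig and Yun.

Our proof has three steps.
\begin{enumerate}
\item A flow gives a proper map $\rho:X\to\cN$ which moves points a bounded
distance, and $P_\chi$ is the direct image of $\cL_\chi$. This expresses
$\fF P_\chi$ in terms of $X$. The IC property then follows from the
exactness of the Fourier transform in one more variable. This step
replaces the compactifications and the moving-the-wall arguments of
\cite{G2}.
\item For a purely imaginary covector, all the critical points of the
associated Morse function on $X$ lie on one level, and a perturbation
makes any chosen one of them the highest. So the class of the highest
critical point is a cyclic vector, and relations need only be tested on
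it. No system of cuts or comparison with the Bruhat order is needed.
\item Near a wall, the parallel transport of this one class is given by an
explicit formula. It yields a single quadratic relation, valid for all
$\chi$, and this relation determines the local system. This step replaces
the Thom conditions, the iterated nearby cycles and the sign comparisons
of \cite{GVX1}.
\end{enumerate}

No result of the papers above is used without proof, but several of their
ideas are. Morse theory of linear functions on $X$, the choice of the
cyclic vector, the use of a basepoint near a wall, and the observation that
varying the orbit commutes with varying the covector all come from
\cite{G1,G3,GVX1}. Lemma~\ref{lem-normal} is the estimate of
\cite[Proposition 2.17]{G1} and \cite[Section 5.5]{GVX1}, and
Lemmas~\ref{lem-rank-one} and \ref{lem-W0} are versions of lemmas in
\cite{GVX1}. Writing nearby cycles as the direct image under a collapsing
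map is classical \cite{GM}; see also Rossmann's deformation of coadjoint
orbits \cite{Ro}, and the comparison of $P_\chi$ with the real Springer
sheaf in classical types \cite{CN}. Step (1) is in the spirit of
Brylinski's treatment of Lefschetz theory by the Radon transform
\cite{Br}. The algebra defined by our quadratic relation is an analog of
Yokonuma's \cite{Y}.

Section~\ref{sec-prelim} sets up notation and lists the standard facts that
we quote. Section~\ref{sec-statement} states the theorem and reduces it to
three properties of a local system. Section~\ref{sec-example} contains a
calculation on a quadric, and Section~\ref{sec-lemmas} proves the
group-theoretic lemmas. Step (1) occupies Section~\ref{sec-fourier}, and
steps (2) and (3) occupy Section~\ref{sec-proof}.

\section{Preliminaries}\label{sec-prelim}

As in \cite{GVX1}, sheaves are taken in the classical topology, with
coefficients in an integral domain $\Bbbk$ of finite global dimension. All
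functors are derived.

\subsection{Symmetric pairs}
Write $\Lg=\Lk\oplus\Lp$ for the eigenspace decomposition of $\theta$. Fix
a Cartan subspace $\La\subset\Lp$, and put
\[
Z=Z_K(\La),\quad \Lm=\on{Lie}Z,\quad I=Z/Z^0,\quad
\tW=N_K(\La)/Z^0,\quad W=\tW/I.
\]
Fix a real form $\Lg_\bR=\Lk_\bR\oplus\Lp_\bR$ with Cartan involution
$\theta$, over which $\La$ is defined, and let $K_\bR\subset K$ be the
corresponding maximal compact subgroup. Let $\nu$ be a $G$- and
$\theta$-invariant symmetric form on $\Lg$, positive definite on $\Lp_\bR$
and negative definite on $\Lk_\bR$. The symbol $\perp$ refers to $\nu$.
We use the Hermitian norms $|x|^2=\nu(x,\bar x)$ on $\Lp$ and
$|u|^2=-\nu(u,\bar u)$ on $\Lk$, and we write
\[
\xi_y(x)=\re\nu(x,y),\qquad x,y\in\Lp .
\]
Let $f:\Lp\to\La/W$ be the adjoint quotient, $\La^{rs}\subset\La$ the
complement of the reflection hyperplanes, and $\Lp^{rs}=K\La^{rs}$. The
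following facts are standard \cite{KR,Kn,Ri}.
\begin{itemize}
\item[(L1)] We have $K=K_\bR\exp(\bi\Lk_\bR)$. On $\Lp$, the group $K_\bR$
acts by unitary operators and $\bi\Lk_\bR$ by Hermitian ones. An algebraic
subgroup $K'\subset K$ stable under complex conjugation deformation
retracts onto $K'\cap K_\bR$.
\item[(L2)] The fiber $\cN=f^{-1}(0)$ is the nilpotent cone, semisimple
orbits are closed, and $I$ is an elementary abelian $2$-group. The set
$\Lp^{rs}\cong K\times_{N_K(\La)}\La^{rs}$ is Zariski open in $\Lp$.
\item[(L3)] For $a\in\La^{rs}$, the fiber $X_a=f^{-1}(f(a))$ is the orbit
$Ka\cong K/Z$. It is connected and meets $\La$ in $Wa$. The centralizer of
$a$ in $\Lp$ is $\La$, and $u\mapsto[u,a]$ is an isomorphism from
$\Lk/\Lm$ to $\La^\perp\subset\Lp$.
\end{itemize}
We put $d=\dim_\bC K/Z$.

\subsection{The equivariant fundamental group}
Fix a Weyl chamber $\La^+\subset\La_\bR$, with simple reflections $S$, and
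a point $a_0\in\La^+$. Since $\La^+$ is convex, fundamental groups based
at its various points are canonically identified. Put
$B=\pi_1(\La^{rs}/W,a_0)$ and $\tB=\pi_1^K(\Lp^{rs},a_0)$. By (L2), an
element of $\tB$ is a pair $(n,\gamma)$, where $n\in\tW$ and $\gamma$ is a
homotopy class of paths in $\La^{rs}$ from $a_0$ to $n^{-1}a_0$. It acts
on the stalk of an equivariant local system by transport along $\gamma$,
followed by $n$. We always represent $n$ in $K_\bR$, as (L1) allows, so
this action depends only on the $K_\bR$-equivariant structure. There is an
exact sequence
\[
1\longrightarrow I\longrightarrow\tB\longrightarrow B\longrightarrow1 .
\]
The braid group $B$ is generated by the counter-clockwise half-turns
$\sigma_s$, $s\in S$, about the walls of $\La^+$. We write $p:B\to W$ for
the projection.

\subsection{Rank one subgroups and regular splittings}
Let $s\in W$ be a reflection, with hyperplane $\La_s$ and a unit normal
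$e_s\in\La_\bR$. Let $\delta(s)$ be the number of positive restricted
roots vanishing on $\La_s$, counted with multiplicity. Put
\[
K_s=Z_K(\La_s),\quad V_s=Z_\Lp(\La_s)\cap\La_s^\perp,\quad
Y_s=\{x\in V_s\mid\nu(x,x)=1\},
\]
and $\Lk_s=\on{Lie}K_s$. By the root space decomposition,
$\dim\Lk_s/\Lm=\delta(s)$ and $\dim V_s=\delta(s)+1$. If $\delta(s)=1$,
the two root spaces attached to $s$ generate a copy of $\mathfrak{sl}_2$,
whose coroot we denote by $\check\alpha_s$. Define a sign $q_s$ and an
element $z_s\in I$ by
\[
q_s=(-1)^{\delta(s)},\qquad
z_s=\begin{cases}\check\alpha_s(-1)&\text{if }\delta(s)=1,\\
1&\text{if }\delta(s)>1.\end{cases}
\]

\begin{lemma}\label{lem-rank-one}
Put $\tY_s=K_s^0/Z^0$ and $I_s=(K_s^0\cap Z)/Z^0$.
\begin{itemize}
\item[(i)] The map $\tY_s\to Y_s$, $k\mapsto ke_s$, is a Galois covering
with group $I_s=\{1,z_s\}$. In particular, $s$ has a representative in
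$K_s^0$.
\item[(ii)] If $\delta(s)=1$, there is a homomorphism $\phi:\bC\to K_s^0$
with $\phi(\bR)\subset K_\bR$ and $\phi(2\pi)=\check\alpha_s(-1)$, such
that $\phi(\zeta)$ rotates $V_s$ through the angle $\zeta$. The
representatives of $s$ in $K_s^0$ are $\phi(\pm\pi)$, modulo $Z^0$.
\item[(iii)] For $w\in W$ and $g\in I$, we have
$w\cdot z_s=z_{wsw^{-1}}$ and $s\cdot g\in gI_s$.
\end{itemize}
\end{lemma}

The proof is in Section~\ref{sec-lemmas}. For $s\in S$, call a lift
$\ts_s=(n,\gamma)\in\tB$ of $\sigma_s$ \emph{regular} if $n$ is represented
in $K_s^0$. By the lemma, a regular lift exists, commutes with $z_s$, and
is unique up to multiplication by $z_s$. A \emph{regular splitting}
\cite[Definition 2.5]{GVX1} is a homomorphic section $\tilde r:B\to\tB$
such that each $\tilde r(\sigma_s)$ is regular.

\subsection{Sheaves and Morse theory}
We quote the following general facts.
\begin{itemize}
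\item[(T1)] Let $\cZ\to\bC$ be an algebraic family, and let
$j_+:\cZ_+\to\cZ$ be the part over $(0,1]$. The nearby cycles of a
constructible complex $A$ are naturally isomorphic to the restriction of
$j_{+*}j_+^*A$ to the zero fiber. (The restriction map from the former to
the latter is an isomorphism on stalks, by the Milnor fibration theorem
\cite{Le}.) Over a field, the perverse nearby cycle functor commutes with
Verdier duality \cite{Br}.
\item[(T2)] Let $A$ be a $\bC^*$-conic constructible complex on a complex
vector space $E$. Its Fourier transform $\fF A$ is obtained by pulling
back to $\{(x,y)\in E\times E^*\mid\re\langle x,y\rangle\le0\}$, taking
the $!$-image in $E^*$, and shifting by $[\dim E]$. Over a field, $\fF$ is
a perverse $t$-exact equivalence between the categories of conic
algebraically constructible complexes. It commutes with duality up to the
antipodal map, and it preserves singular supports under
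$T^*E\cong E\times E^*\cong T^*E^*$. See \cite{Br} and
\cite[Section 3.7, Theorem 5.5.5, Proposition 10.3.18]{KS}.
\item[(T3)] A complex which is a perverse shift of a local system on the
open stratum of a Whitney stratification, and is constructible for it, is
the IC-extension if and only if, along every other stratum $\Sigma$, its
stalks lie in degrees $<-\dim\Sigma$ and its point costalks lie in degrees
$>\dim\Sigma$. Over a field, extension by zero along an affine embedding
preserves perversity. See \cite[2.1.9, 4.1.3]{BBD}.
\item[(T4)] The deformation and handle attachment theorems of Morse theory
hold for a Morse function on a complete Riemannian manifold whose gradient
is bounded away from zero outside a compact set \cite{P}.
\end{itemize}

\section{Statement of the main theorem}\label{sec-statement}

\subsection{The sheaf $P_\chi$}
Fix a character $\chi:I\to\{\pm1\}\subset\bZ$. It defines an equivariant
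local system $\cL_\chi=K\times_Z\Bbbk_\chi$ on $K/Z$, and so on each $X_a$.
Write $X=X_{a_0}$, and consider the family
\[
\cZ=\{(x,c)\in\Lp\times\bC\mid f(x)=f(ca_0)\}\longrightarrow\bC .
\]
The map $(x,c)\mapsto(cx,c)$ identifies $X\times\bC^*$ with the part
$\cZ^{rs}$ where $c\ne0$. Pull $\cL_\chi$ back to $\cZ^{rs}$, and let
$P_\chi$ be the nearby cycles of $\cL_\chi[d]$. This is a conic
$K$-equivariant perverse sheaf on $\cN$. We use $\nu$ to view $\fF P_\chi$
as a sheaf on $\Lp$.

\subsection{The local system $\cM_\chi$}
Let $W_\chi^0\subset W$ be generated by the reflections $s$ with
$\chi(z_s)=1$. The next lemma is proved in Section~\ref{sec-lemmas}.

\begin{lemma}\label{lem-W0}
The group $W_\chi^0$ fixes $\chi$, and every reflection $s\in W^0_\chi$
satisfies $\chi(z_s)=1$.
\end{lemma}

Let $s_i$ be the simple reflections of $W_\chi^0$ for the chamber
containing $\La^+$, and let $T_i$ be the corresponding generators of the
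braid group $B(W_\chi^0)$. The Hecke algebra
\[
\cH_\chi=\Bbbk[B(W_\chi^0)]\,/\,\big((T_i-1)(T_i+q_{s_i})\big)
\]
is free of rank $|W_\chi^0|$ over $\Bbbk$ \cite[Chapter 7]{H}. Put
$B^0_\chi=p^{-1}(W_\chi^0)=\pi_1(\La^{rs}/W_\chi^0)$, and let
$\tB^0_\chi\subset\tB$ be its preimage. Filling in the hyperplanes which
do not belong to $W_\chi^0$ gives a surjection
$\varphi:B_\chi^0\to B(W_\chi^0)$. Through $\varphi$, the group
$\tB_\chi^0$ acts on $\cH_\chi$ by left multiplication.

Define $\tau:\tB\to\{\pm1\}$ by $\tau(n,\gamma)=\det(n|_\Lp)$. It is
trivial on $\ts_s$ and on $z_s$, since $K_s^0$ is connected. By (L3), its
restriction to $I$ is the determinant on $\Lk/\Lm$. So it is the character
of \cite[Section 3.4]{GVX1}.

Given a regular splitting $\tilde r$, Lemma~\ref{lem-W0} lets us extend
$\chi$ to a character of $\tB_\chi^0$ which is trivial on
$\tilde r(B^0_\chi)$. Put
\[
\cM_\chi=\Big(\Bbbk[\tB]\otimes_{\Bbbk[\tB_\chi^0]}
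(\Bbbk_\chi\otimes\cH_\chi)\Big)\otimes\Bbbk_\tau ,
\]
and regard it as a $K$-equivariant local system on $\Lp^{rs}$.

\subsection{Statement of the theorem}

\begin{thm}[{\cite[Theorem 3.6]{GVX1}}]\label{thm-main}
For every character $\chi$ and every regular splitting, there is an
isomorphism of $K$-equivariant perverse sheaves
\[
\fF P_\chi\cong\IC(\Lp^{rs},\cM_\chi).
\]
\end{thm}

We prove it in a form which involves no splitting. For $s\in S$, put
\[
Q_s=(\ts_s-1)(\ts_s+q_sz_s)\in\Bbbk[\tB].
\]
This element is the same for both regular lifts, since $q_s=-1$ whenever
$z_s\neq1$.

\begin{thm}\label{thm-three}
We have $\fF P_\chi\cong\IC(\Lp^{rs},M)$, where $M$ is a
$\Bbbk[\tB]$-module such that:
\begin{itemize}
\item[(M1)] $M$ is free of rank $|W|$ over $\Bbbk$;
\item[(M2)] $M$ is generated by a vector on which $I$ acts by $\chi\tau$;
\item[(M3)] $Q_sM=0$ for every $s\in S$.
\end{itemize}
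\end{thm}

Theorem~\ref{thm-main} follows from Theorem~\ref{thm-three} and the next
lemma, which is also proved in Section~\ref{sec-lemmas}. Let $\cA$ be the
quotient of $\Bbbk[\tB]$ by the two-sided ideal generated by the $Q_s$.

\begin{lemma}\label{lem-algebra}
\textup{(i)} Every module satisfying \textup{(M1)--(M3)} is isomorphic to
$\cA\otimes_{\Bbbk[I]}\Bbbk_{\chi\tau}$.

\textup{(ii)} The module $\cM_\chi$ satisfies \textup{(M1)--(M3)}.
\end{lemma}

\section{An example: the quadric}\label{sec-example}

The relation $Q_s=0$ comes from the following calculation. Fix a
reflection $s$ and omit it from the notation $e_s,V_s,Y_s,\tY_s,
\delta(s),q_s,z_s$. Let $n\in K_s^0\cap K_\bR$ represent $s$. The elements
$n$ and $z$ act on $\tY$ on the left, and we pull functions back from $Y$
to $\tY$.

Let $\Omega\cong S^{\delta-1}$ be the unit sphere in $V_\bR\cap e^\perp$,
oriented as the boundary of a ball. Let $\Theta:\bC\times\Omega\to\tY$ be
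the lift of
\[
(\zeta,\omega)\longmapsto(\cos\zeta)\,e+(\sin\zeta)\,\omega
\]
which sends $\{0\}\times\Omega$ to the identity coset. For a segment
$[\zeta,\zeta']\subset\bC$, write $\langle\zeta,\zeta'\rangle$ for the
chain $\Theta([\zeta,\zeta']\times\Omega)$. Then
\[
\Gamma_t=\langle0,t+\bi\rangle,\qquad t\in\bR,
\]
is a continuous family of singular $\delta$-disks. Put
$\eta_t=\exp(\bi t)\,e$. On $\partial\Gamma_t$ we have
\begin{equation}\label{eq-boundary}
\xi_{\eta_t}=\re\big(\exp(\bi t)\cos(t+\bi)\big)
=\cos^2t\,\cosh1+\sin^2t\,\sinh1>1 .
\end{equation}
Since $ne=-e$, each $C_j=n^j\,\Gamma_{j\pi}$ is a relative cycle of
$(\tY,\{\xi_e>1\})$.

\begin{lemma}\label{lem-quadric}
In $H_\delta(\tY,\{\xi_e>1\};\bZ)$ we have
$C_2-C_1+qz\,(C_1-C_0)=0$.
\end{lemma}

\begin{proof}
Let $\delta>1$, so that $\tY=Y$ and $z=1$. We have
$n\,\Theta(\zeta,\omega)=\Theta(\zeta-\pi,-n\omega)$. Since
$\det(n|_V)=1$, the map $-n$ has degree $(-1)^{\delta+1}=-q$ on $\Omega$.
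Hence
\[
n\langle\zeta,\zeta'\rangle=-q\langle\zeta-\pi,\zeta'-\pi\rangle,
\qquad C_j=(-q)^j\langle-j\pi,\bi\rangle .
\]
The chain $C=\langle-\pi,0\rangle$ is an absolute cycle, namely the real
sphere in $Y$. In homology, $C_1+qC_0=-qC$ and
$C_2+qC_1=\langle-2\pi,-\pi\rangle=-q\,nC$. These two classes are equal,
because the connected group $K_s^0$ acts trivially on $H_\delta(Y)$.

Let $\delta=1$, so that $q=-1$. The connected group $Z^0$ acts trivially
on the plane $V$, and so on $\tY$. Replacing $\phi(\zeta)$ by
$\phi(-\zeta)$ if necessary, we may therefore take $n=\phi(\pi)$. In the
coordinate $\zeta\mapsto\phi(\zeta)Z^0$ on $\tY$, the elements $n$ and $z$
are the translations by $\pi$ and $2\pi$, and $\Gamma_t$ is the segment
$[-t-\bi,t+\bi]$, up to a sign independent of $t$. So
$C_j=[-\bi,2j\pi+\bi]$, and in homology
\[
C_2-C_1=[2\pi+\bi,4\pi+\bi]=z\,[\bi,2\pi+\bi]=z\,(C_1-C_0).\qedhere
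\]
\end{proof}

\section{Proofs of the preliminary lemmas}\label{sec-lemmas}

\begin{proof}[Proof of Lemma~\ref{lem-rank-one}]
The stabilizer of $e_s$ in $K_s^0$ is $K_s^0\cap Z$. So the orbit
$K_s^0e_s$ has dimension $\delta(s)$. It is closed, by (L2) for the group
$Z_G(\La_s)$, and hence equals the connected quadric $Y_s$. Thus
$\tY_s\to Y_s$ is a connected covering with group $I_s$, and any element
taking $e_s$ to $-e_s$ represents $s$. If $\delta(s)>1$, then
$Y_s\simeq S^{\delta(s)}$ is simply connected, and $I_s=1$.

If $\delta(s)=1$, choose a real root vector $E$ such that
$E,\,-[E,\theta E],\,-\theta E$ is an $\mathfrak{sl}_2$-triple, and put
$\phi(\zeta)=\exp(\zeta(E+\theta E)/2)$. Computing in $SL(2)$, we see that
$\phi(\zeta)$ rotates $V_s$ through $\zeta$, and that
$\phi(2\pi)=\check\alpha_s(-1)$. So a generator of $\pi_1(Y_s)$ lifts to a
path from $1$ to $z_s$, and $z_s$ generates $I_s$. This proves (i) and (ii).

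Conjugation by $w$ takes $I_s$ to $I_{wsw^{-1}}$, which gives the first
claim of (iii). Since $Z$ normalizes $K_s^0$, the commutator of an element
of $Z$ with a representative of $s$ in $K_s^0$ lies in $K_s^0\cap Z$. This
gives the second.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-W0}]
By Lemma~\ref{lem-rank-one}(iii), the generating reflections fix $\chi$,
and the set of them is therefore stable under conjugation by $W_\chi^0$.
Such a set contains every reflection of the group that it generates
\cite[Section 1.14]{H}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-algebra}]
(i) For $w\in W$, let $\tilde b_w\in\tB$ lift the positive braid given by
a reduced word for $w$. The vector
$x_w=\tilde b_w\otimes1\in\cA\otimes_{\Bbbk[I]}\Bbbk_{\chi\tau}$ is well
defined up to sign, and is an eigenvector of $I$. If $sw$ is longer than
$w$, then $\ts_sx_w=\pm x_{sw}$, and the relation $Q_s=0$ shows that
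$\Bbbk x_w+\Bbbk x_{sw}$ is stable under $\ts_s^{\pm1}$. So the $x_w$ span
the module. By (M2) and (M3), this module surjects onto $M$. By (M1), the
images of the $|W|$ vectors $x_w$ must be a basis, so the surjection is an
isomorphism.

(ii) Property (M1) is clear, and (M2) holds because $\varphi$ is onto. For
(M3) we may ignore $\tau$ and take $\ts_s=\tilde r(\sigma_s)$. The module
is spanned by the subspaces $\tilde r(b)\otimes\cH_\chi$, $b\in B$. Put
$\beta=b^{-1}\sigma_sb$ and $s'=p(\beta)$, so that $\beta$ is a
counter-clockwise half-turn about $\La_{s'}$. We must show that
\[
\tilde r(b)^{-1}Q_s\,\tilde r(b)
=(\tilde r(\beta)-1)(\tilde r(\beta)+q_{s'}z_{s'})
\]
kills $1\otimes\cH_\chi$, on which $z_{s'}$ acts by $\chi(z_{s'})$.

If $\chi(z_{s'})=1$, then $s'$ is conjugate in $W^0_\chi$ to some $s_i$,
and $q_{s'}=q_{s_i}$. The elements $\varphi(\beta)$ and $T_i$ are
conjugate, being meridians of the same irreducible divisor in
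$\La/W_\chi^0$. So the Hecke relation applies. If $\chi(z_{s'})=-1$, then
$q_{s'}=-1$, and our operator acts as $\tilde r(\beta^2)-1$. By
Lemma~\ref{lem-W0}, the loop $\beta^2$ is a meridian of a hyperplane that
has been filled in, so $\varphi(\beta^2)=1$.
\end{proof}

\section{Fourier transform of the nearby cycles}\label{sec-fourier}

\subsection{The specialization map}
The set $\cX=\{(x,a)\mid x\in X_a\}\cong K/Z\times\La^{rs}$ is a closed
submanifold of $\Lp\times\La^{rs}$. At a point $(ka,a)$ of $\cX$, and for
$\dot a\in\La$, let $\nor(\dot a)$ be the component of $k\dot a$ which is
normal to $X_a$ in the Hermitian metric. Then $(\nor(\dot a),\dot a)$ is a
smooth $K_\bR$-invariant vector field on $\cX$.

\begin{lemma}\label{lem-normal}
We have $|\nor(\dot a)|\le|\dot a|$.
\end{lemma}

\begin{proof}
First, $|ka'|\ge|a'|$ for all $a'\in\La$ and $k\in K$, as in \cite{KN}.
Indeed, for $u\in\bi\Lk_\bR$ the function $t\mapsto|\exp(tu)a'|^2$ is
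convex, and its derivative at $0$ is $2\re\nu(u,[a',\bar a'])=0$. Now use
(L1).

The tangent space to $X_a$ at $ka$ is $k\La^\perp$, so
$\nor(\dot a)=\overline{ka'}$ for some $a'\in\La$. Therefore
\[
|\nor(\dot a)|^2=\nu(k\dot a,ka')=\nu(\dot a,a')
\le|\dot a|\,|a'|\le|\dot a|\,|\nor(\dot a)|.\qedhere
\]
\end{proof}

\begin{prop}\label{prop-rho}
There is a proper continuous map $\rho:X\to\cN$ with
$|\rho(x)-x|\le|a_0|$, and an isomorphism
$P_\chi\cong\rho_*\cL_\chi[d]$. Both are $K_\bR$-equivariant.
\end{prop}

\begin{proof}
Integrate the bounded field $\nor(a_0)$ over the segment
$\{ca_0\mid0<c\le1\}$. This gives diffeomorphisms $\rho_c:X\to cX$ with
$\rho_1=\on{id}$ and
\[
|\rho_c(x)-\rho_{c'}(x)|\le|a_0|\,|c-c'|.
\]
They converge uniformly to a map $\rho=\rho_0:X\to\cN$. The map
$X\times[0,1]\to\cZ$, $(x,c)\mapsto(\rho_c(x),c)$, is proper, and
identifies $X\times(0,1]$ with $\cZ_+$. The local system on $\cZ_+$
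becomes $\cL_\chi\boxtimes\Bbbk_{(0,1]}$, whose direct image in
$X\times[0,1]$ is $\cL_\chi\boxtimes\Bbbk_{[0,1]}$. Now apply (T1) and
proper base change.
\end{proof}

Put $r(y)=1+|a_0|^2+|y|^2$, and let $\on{pr}:X\times\Lp\to\Lp$ be the
projection.

\begin{prop}\label{prop-formula}
There is a $K_\bR$-equivariant isomorphism
\[
\fF P_\chi\cong\on{pr}_!\big(\cL_\chi|_{\{(x,y)\,\mid\,\xi_y(x)\le r(y)\}}
\big)[d+\dim\Lp].
\]
For every real $t\ge r(y)$, the stalk at $y$ is
$R\Gamma_c(X\cap\{\xi_y\le t\},\cL_\chi)[d+\dim\Lp]$.
\end{prop}

\begin{proof}
The vector field $x-\nor(a_0)$ is tangent to $X$. It grows at most
linearly, so it is complete. On $\{\xi_y\ge r(y)\}$, the derivative of
$\xi_y$ along it is at least $\xi_y-|a_0||y|\ge1$. Hence, for
$r(y)\le t<t'$, the set $X\cap\{t<\xi_y\le t'\}$ is the product of a level
set with a half-open interval, and
\begin{equation}\label{eq-collar}
R\Gamma_c(X\cap\{t<\xi_y\le t'\},\cL_\chi)=0 .
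\end{equation}

Define closed subsets of $X\times\Lp$ by
\[
A_j=\{\xi_y(\rho(x))\le j\,r(y)\}\ \ (j=0,2),\qquad
A_j=\{\xi_y(x)\le j\,r(y)\}\ \ (j=1,3).
\]
By Proposition~\ref{prop-rho}, we have
$A_0\subset A_1\subset A_2\subset A_3$. So the complexes
$F_j=\on{pr}_!(\cL_\chi|_{A_j})[d+\dim\Lp]$ are related by restriction maps
\[
F_3\to F_2\to F_1\to F_0 ,
\]
and $F_0=\fF P_\chi$ by base change. The map $F_3\to F_1$ is an
isomorphism by \eqref{eq-collar}. Up to a shift, the cone of $F_2\to F_0$
has stalks $R\Gamma_c((0,2r(y)],\xi_{y!}P_\chi)$. These vanish, because
the conic complex $\xi_{y!}P_\chi$ is constant on $(0,\infty)$. Thus
$F_2\to F_1$ has both a left and a right inverse, and all three maps are
isomorphisms. The last assertion follows from \eqref{eq-collar}.
\end{proof}

\subsection{The IC property}
Let $\Delta=\Lp-\Lp^{rs}$.

\begin{prop}\label{prop-IC}
The complex $\fF P_\chi$ satisfies the stalk and costalk conditions of
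\textup{(T3)} along $\Delta$.
\end{prop}

\begin{proof}
In Steps 1--3, we assume that $\Bbbk$ is a field. Let $A$ be the extension
by zero of $\cL_\chi[d+1]$ from $\cZ^{rs}$ to $\Lp\times\bC$. It is conic
and perverse. We form $\fF A$ using the pairing $\nu(x,y)-ct$ of $(x,c)$
with $(y,t)$.

\emph{Step 1. The restriction of $\fF A$ to $\Delta\times\bC$ lies in
perverse degrees $\le-1$.} Otherwise its zeroth perverse cohomology is a
nonzero conic quotient of $\fF A$. This quotient equals $\fF A'$ for a
nonzero quotient $A'$ of $A$. By adjunction, $A\to A'$ is nonzero over
$c\ne0$. It is then an isomorphism over $c\ne0$, where $A$ is simple. So
the singular support of $A'$ contains the conormal space to $\cZ^{rs}$ at
$(a_0,1)$. This space contains the covector $(a_0,|a_0|^2)$, which by (T2)
must lie in the support of $\fF A'$. This is impossible, since
$a_0\notin\Delta$.

\emph{Step 2. For each $y\in\Lp$ and all sufficiently large real $t$, we
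have $(\fF A)_{(y,t)}\cong(\fF P_\chi)_y[1]$.} Writing
$\cZ^{rs}=X\times S^1\times\bR_{>0}$ and integrating over the last factor,
we get
\begin{gather*}
(\fF A)_{(y,t)}=R\Gamma_c(J,\cL_\chi)[d+\dim\Lp+1],\\
J=\{(x,c)\in X\times S^1\mid\re c\,(\nu(x,y)-t)\le0\}.
\end{gather*}
The part of $J$ with $c=1$ is $X\cap\{\xi_y\le t\}$. By
Proposition~\ref{prop-formula}, it suffices to show that the part with
$c\ne1$ contributes nothing. Its contribution is
$R\Gamma_c(\bC,\cE\otimes\cK)$, where $\cE=\nu(\cdot,y)_!\cL_\chi$, and
$\cK$ is the $!$-image in $\bC$ of the constant sheaf on
\[
J'=\{(\zeta,c)\in\bC\times(S^1-\{1\})\mid\re c\,(\zeta-t)\le0\}.
\]
If $\re\zeta<t$, the fiber of $J'$ over $\zeta$ consists of two half-open
arcs. So $\cK$ is supported on the half-plane $\re\zeta\ge t$. For large
$t$, the algebraically constructible complex $\cE$ is constant on this
half-plane, and the contribution is $\cE_t\otimes R\Gamma_c(J',\Bbbk)$.
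This is zero, because the fibers of $J'\to S^1-\{1\}$ are closed
half-planes.

\emph{Step 3.} By Step 1, the set of points of $\Delta\times\bC$ at which
$\cH^{i-1}(\fF A)$ is nonzero has dimension $\le-i$. By Step 2, this
constructible set has an infinite fiber over each $y\in\Delta$ at which
$\cH^i(\fF P_\chi)$ is nonzero. So such $y$ form a set of dimension $<-i$,
which is the stalk condition. Since $\chi^2=1$, the sheaf $P_\chi$ is
self-dual, and the costalk condition follows from (T2).

\emph{Step 4. General coefficients.} By Proposition~\ref{prop-formula},
the complex $\fF P_\chi$ over $\Bbbk$ is obtained from the one over $\bZ$
by extension of scalars. The same holds for its stalks, and for its
costalks, which are given by $R\Gamma_c$ of small balls. Over $\bZ$, each
stalk or costalk is a finite sum of shifts of $\bZ$ and of two-term
complexes $\bZ\xrightarrow{\,\ell^k\,}\bZ$, with $\ell$ prime and $k\ge1$.
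By Step 3 for all the fields $\mathbb F_\ell$, every term of these
complexes lies in the range of degrees allowed by (T3). This remains true
after tensoring with $\Bbbk$.
\end{proof}

\section{Proof of the main theorem}\label{sec-proof}

\subsection{The Morse local system}
Put $T=\La^{rs}\times\Lp^{rs}$. For $(a,y)\in T$, we study $\xi_y$ on
$X_a$, using the complete metric induced from $\Lp$.

\begin{lemma}\label{lem-morse}
\textup{(i)} For $y\in\La^{rs}$, the critical points of $\xi_y|_{X_a}$ are
the points $wa$, $w\in W$. They are nondegenerate, of index $d$.

\textup{(ii)} For $(a,y)$ in a compact subset of $T$, the gradient
$\nabla\xi_y$ on $X_a$ is uniformly bounded away from zero outside a fixed
ball in $\Lp$.
\end{lemma}

\begin{proof}
For $u\in\Lk$ we have $\nu([u,x],y)=\nu(u,[x,y])$. So $x$ is critical if
and only if $[x,y]=0$. At $x=wa$, the Hessian of the holomorphic function
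$\nu(\cdot,y)$ is the form $-\nu([u,x],[u',y])$ on $\Lk/\Lm$. Part (i) now
follows from (L3).

Taking $u=-\overline{[x,y]}$ gives
$|\nabla\xi_y|\ge\on{const}\cdot|[x,y]|/|x|$. As $x\to\infty$ with $a$
bounded, every limit of $x/|x|$ is a nonzero nilpotent element. By (L3),
it commutes with no element of $\Lp^{rs}$. This proves (ii).
\end{proof}

Let $m=m(a,y)$ be the largest critical value of $\xi_y|_{X_a}$. By part (i)
and $K$-invariance, it is a continuous function on $T$. Define
\[
M_{a,y}=H_d(X_a,\{\xi_y>m\};\cL_\chi).
\]

\begin{prop}\label{prop-local-system}
The modules $M_{a,y}$ are free of rank $|W|$. They form a
$K_\bR$-equivariant local system on $T$, in which continuous families of
relative cycles give flat sections. Its restriction to
$\{a_0\}\times\Lp^{rs}$ is $\fF P_\chi|_{\Lp^{rs}}[-\dim\Lp]$.
\end{prop}

\begin{proof}
Let $r>m$ be a smooth function on an open subset of $T$. By
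Lemma~\ref{lem-morse} and (T4), the set $\{\xi_y>m\}$ deformation retracts
onto $\{\xi_y\ge r\}$, and up to homotopy $X_a$ is obtained from the
latter by attaching $|W|$ cells of dimension $d$. So the relative homology
is free of rank $|W|$ and is concentrated in degree $d$.

We claim that the family of pairs $(X_a,\{\xi_y\ge r\})$ is locally
trivial. Over a small ball in $T$, lift each constant vector field
$(\dot a,\dot y)$ by setting
\[
\dot x=\nor(\dot a)-\psi(\xi_y(x)-r)\,
\frac{\xi_y(\nor(\dot a))+\xi_{\dot y}(x)-\dot r}{|\nabla\xi_y|^2}\,
\nabla\xi_y .
\]
Here $\psi$ is a bump function with $\psi(0)=1$, whose support is small
enough to avoid the critical points. The lift is tangent to the
hypersurface $\xi_y(x)=r$. By Lemmas~\ref{lem-normal} and
\ref{lem-morse}(ii), we have $|\dot x|\le\on{const}\cdot(1+|x|)$, so
trajectories do not escape to infinity. The flows of the lifted coordinate
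fields then trivialize the family, as in Ehresmann's theorem. This gives
the local system, which does not depend on $r$.

Finally, take $a=a_0$ and $r=r(y)$. The proof of
Proposition~\ref{prop-formula} shows that $r>m$. Poincar\'e--Lefschetz
duality for the complex orientation gives
\[
H^i_c(X\cap\{\xi_y\le r\},\cL_\chi)\cong
H_{2d-i}(X,\{\xi_y\ge r\};\cL_\chi),
\]
compatibly with $K_\bR$ and with the trivializations. Now apply
Proposition~\ref{prop-formula}.
\end{proof}

\subsection{The highest critical point}
In this subsection, $a,y\in\La^{rs}$. The pullback of $\cL_\chi$ to $K/Z^0$
is $K$-equivariantly constant. So a chain in $K/Z^0$ defines a chain in
each $X_a$ with coefficients in $\cL_\chi$.

An \emph{ascending disk} at $wa$ is a smooth map from a closed $d$-ball,
or a product of balls, to $X_a$, which sends the center to $wa$, and along
which $\xi_y$ attains its minimum only at the center, with positive
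definite Hessian. Put
\[
U_w=\{(a,y)\in\La^{rs}\times\La^{rs}\mid\xi_y(wa)=m(a,y)\}.
\]
For $(a,y)\in U_w$, an ascending disk at $wa$, oriented and lifted to
$K/Z^0$, defines a class
\[
v_w(a,y)\in M_{a,y}.
\]
The disk may be shrunk without changing the class. So, by the Morse lemma,
the class is independent of all choices up to sign. We use two further
properties.
\begin{itemize}
\item[(a)] \emph{Up to sign, $v_w$ is flat along paths in $U_w$.} Indeed,
as a point of $K/Z$, the critical point $wa$ does not move with $(a,y)$.
So an ascending disk, viewed in $K/Z$, remains one for nearby $(a,y)$.
\item[(b)] \emph{If one of $a,y$ is real and the other is purely imaginary,
then the $v_w(a,y)$, $w\in W$, are all defined and form a basis.} Indeed,
all the critical values are then zero. So the $|W|$ cells are attached
simultaneously, and their cores are ascending disks.
\end{itemize}
By the Cauchy--Schwarz inequality, $(a,a)\in U_1$ for all $a\in\La^+$. Put
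\[
M=M_{a_0,a_0},\qquad v=v_1(a_0,a_0)\in M .
\]
By Proposition~\ref{prop-local-system}, $M$ is the $\tB$-module
corresponding to $\fF P_\chi|_{\Lp^{rs}}$.

\begin{prop}\label{prop-cyclic}
\textup{(i)} The vector $v$ generates the $\Bbbk[\tB]$-module $M$, and $I$
acts on $v$ by $\chi\tau$.

\textup{(ii)} If $Q\in\Bbbk[\tB]$ kills $v$ for every $\chi$, then it
kills $M$ for every $\chi$.
\end{prop}

\begin{proof}
For $w\in W$, consider the path
\[
\gamma_w(t)=(\cos t)\,wa_0+\bi\,(\sin t)\,a_0,\qquad0\le t\le\pi/2 .
\]
It lies in $\La^{rs}$, since its real or its imaginary part is regular. By
the Cauchy--Schwarz inequality, both $(a_0,\gamma_w(t))$ and
$(\gamma_{w^{-1}}(t),a_0)$ lie in $U_w$.

(i) A representative of $w$ in $K_\bR$ takes $v$ to $\pm v_w(a_0,wa_0)$.
By (a), transport along $\gamma_w$ takes this to $\pm v_w(a_0,\bi a_0)$.
By (b), the equivariant local subsystem generated by $v$ is everything.

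For $u\in\bi\Lk_\bR$ and $a\in\La_\bR$, property (L1) gives
\begin{equation}\label{eq-hessian}
\nu([u,[u,a]],a)=|[u,a]|^2 .
\end{equation}
So $u\mapsto\exp(u)a_0$, on a small ball in $\bi\Lk_\bR\cap\Lm^\perp$, is
an ascending disk representing $v$. The group $Z\cap K_\bR$ preserves this
disk. It acts on the orientation by $\tau$, and on the stalk of $\cL_\chi$
at the center by $\chi$.

(ii) Transport in the variable $a$ gives isomorphisms of equivariant local
systems on $\Lp^{rs}$, so it commutes with $Q$. By (b), it is enough to
show that $Q$ kills each $v_w(\bi a_0,a_0)$. By (a), applied to
$\gamma_{w^{-1}}$, it is enough to show that $Q$ kills
$v_w(w^{-1}a_0,a_0)$. But $X_{w^{-1}a_0}$ with the local system $\cL_\chi$
is the same subvariety of $\Lp$ as $X$, with the local system
$\cL_{w\cdot\chi}$. Our class is that of an ascending disk at $a_0$, so it
is the vector $\pm v$ for the character $w\cdot\chi$.
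\end{proof}

\subsection{The quadratic relation}

\begin{prop}\label{prop-quadratic}
We have $Q_sv=0$ for every $s\in S$ and every $\chi$.
\end{prop}

\begin{proof}
We use the notation of Section~\ref{sec-example}, with $e$ pointing into
$\La^+$, and with $n$ the first component of $\ts_s$. Choose $a_1$ in the
closure of $\La^+$ with stabilizer $\{1,s\}$, so that its centralizer in
$\Lk$ is $\Lk_s$. For small $\epsilon>0$, put
\[
a=a_1+\epsilon e\in\La^+,\qquad y_t=a_1+\epsilon\eta_t\in\La^{rs}.
\]
By (a), we may replace $(a_0,a_0)$ by $(a,a)$. Then $\ts_s^{\,j}$ acts by
transport along $y_t$, $0\le t\le j\pi$, followed by $n^j$. Since
$\nu(wa_1,a_1)<|a_1|^2$ for $w\ne1,s$, for small $\epsilon$ we have
\begin{equation}\label{eq-top}
m(a,y_t)=|a_1|^2+\epsilon^2|\cos t|\le|a_1|^2+\epsilon^2 .
\end{equation}

For $x,\eta\in V$, consider
$u\mapsto\re\nu(\exp(u)(a_1+x),a_1+\eta)$ as a function on
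$\bi\Lk_\bR\cap\Lk_s^\perp$. The origin is a critical point, because
$[a_1+x,a_1+\eta]\in\Lk_s$. For $x=\eta=0$, the Hessian is positive
definite by \eqref{eq-hessian}. By Taylor's theorem, there are $\mu>0$ and
a closed ball $D$ about the origin, of dimension $d-\delta$, such that
\begin{equation}\label{eq-taylor}
\re\nu(\exp(u)(a_1+x),a_1+\eta)\ge|a_1|^2+\xi_\eta(x)+\mu|u|^2
\end{equation}
for all $u\in D$ and all sufficiently small $x,\eta\in V$. Define
\[
\kappa:D\times\tY\to K/Z^0,\qquad(u,kZ^0)\mapsto\exp(u)\,kZ^0 .
\]
This map is equivariant for the connected group $K_s^0\cap K_\bR$, which
contains $n$ and $z$, and preserves $D$ and its orientation.

Choose a compact set $\tY'\subset\tY$, stable under this group, which
contains the disks $\Gamma_t$ for $0\le t\le2\pi$, and in which the
relation of Lemma~\ref{lem-quadric} already holds. For small $\epsilon$,
inequality \eqref{eq-taylor} shows that the function $\xi_{y_t}$ on $X_a$
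satisfies
\begin{equation}\label{eq-product}
\xi_{y_t}(\kappa(u,x))\ge|a_1|^2+\epsilon^2\xi_{\eta_t}(x)+\mu|u|^2,
\qquad u\in D,\ x\in\tY' .
\end{equation}
By \eqref{eq-top}, the right side exceeds $m(a,y_t)$ when
$\xi_{\eta_t}(x)>1$. For small $\epsilon$, it also does so when
$u\in\partial D$. Hence $C\mapsto\kappa(D\times C)$ defines homomorphisms
\[
\kappa_t:H_\delta(\tY',\tY'\cap\{\xi_{\eta_t}>1\};\bZ)
\longrightarrow M_{a,y_t}.
\]

The disk $\Gamma_0$ is parametrized by
$\lambda\omega\mapsto(\cosh\lambda)\,e+\bi\,(\sinh\lambda)\,\omega$,
$0\le\lambda\le1$, and on it $\xi_e=\cosh\lambda$. By \eqref{eq-product},
$\kappa(D\times\Gamma_0)$ is an ascending disk at $a$, so we may take
$v=\kappa_0(\Gamma_0)$. By \eqref{eq-boundary} and
Proposition~\ref{prop-local-system}, the section
$t\mapsto\kappa_t(\Gamma_t)$ is flat. Therefore
\[
\ts_s^{\,j}v=n^j\,\kappa_{j\pi}(\Gamma_{j\pi})=\kappa_0(C_j),
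\qquad j=0,1,2 .
\]
Since $\kappa_0$ commutes with $z$, Lemma~\ref{lem-quadric} gives
\[
Q_sv=\kappa_0\big(C_2-C_1+qz\,(C_1-C_0)\big)=0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{thm-three} and \ref{thm-main}}
Propositions~\ref{prop-IC} and \ref{prop-local-system} give
$\fF P_\chi\cong\IC(\Lp^{rs},M)$, together with (M1). The isomorphism is
$K$-equivariant, because an equivariant structure on an IC-sheaf is
determined by its restriction to the open stratum.
Proposition~\ref{prop-cyclic}(i) gives (M2).
Propositions~\ref{prop-quadratic} and \ref{prop-cyclic}(ii) give (M3).
This proves Theorem~\ref{thm-three}. By Lemma~\ref{lem-algebra},
\[
M\cong\cA\otimes_{\Bbbk[I]}\Bbbk_{\chi\tau}\cong\cM_\chi ,
\]
which proves Theorem~\ref{thm-main}.\qed

\end{document}
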